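# Roughness Bounds for One-Dimensional Interfaces of Finite Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper bounds on the static fluctuations of a one-dimensional elastic interface of finite width $\xi$ in Gaussian random-bond disorder, at every temperature $T>0$. Any segment of length $r$, located anywhere along an arbitrarily long interface, has roughness at most $Tr/c+2.39\,(D/cT)^{2/3}r^{4/3}$, and its displacement obeys an explicit cubic tail bound. For the free energy, the zero-width model is extremal: the Gaussian toy model bounds its increments, and Kardar's $n^3$ formula bounds its replica moments. All these results follow from one inequality, which says that the disorder makes two copies of the interface attract each other.

## 1. Introduction

How rough can an elastic line become when its width is finite, so that the exact solutions of the zero-width model no longer apply? The question concerns any real realization of a disordered elastic system (DES) in one dimension, such as a domain wall in a magnetic film [1].

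At zero width the roughness exponent is $\zeta=2/3$ [2,3,4], a result which rests on the Brownian stationary state of the free energy [5] or on the Bethe Ansatz. Both tools are lost at $\xi>0$. Agoritsas, Lecomte and Giamarchi [6,7] treated this case by scaling arguments, by the Gaussian Variational Method (GVM) and by a directed polymer (DP) toy model. They predicted a roughness of order $(\widetilde D/c^2)^{2/3}r^{4/3}$, with $\widetilde D=cD/T$ above a temperature $T_c$ and $\widetilde D\sim cD/T_c$ below it. Replica, perturbative and numerical studies give a consistent picture [8,9,10].

The published rigorous bounds that we know of for such models are $3/5\le\zeta\le3/4$ [11,12,13]. They describe a polymer at the scale of its total length. The roughness measured in experiments refers instead to a short segment of a long interface.

Here we bound the roughness of such a segment by the high-temperature law of [6], with an explicit constant and for all values of the parameters. We also obtain two sharp inequalities for the free energy.

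Our starting point is the Gaussian integration by parts of Gu and Quastel [14]. They proved that a certain remainder vanishes as $\xi\to0$ at fixed length. We show that this remainder has a definite sign at every width and every length, for arbitrary boundary weights.

Section 2 defines the model and Section 3 states the results. Section 4 establishes the sign, and Section 5 derives its consequences.

## 2. DES model of the 1D interface

### 2.1. Elasticity and disorder

A configuration is a displacement field $u_z$, $0\le z\le L$, with Boltzmann weight $e^{-\mathcal H/T}$ and

$$\mathcal H=\int_0^L dz\,\Big[\frac c2(\nabla_z u_z)^2+V(z,u_z)\Big].$$

We write $\langle\cdot\rangle$ for the thermal average and $\mathbb E$ for the disorder average. The potential is centered and Gaussian, with

$$\mathbb E\,V(z,x)V(z',x')=\delta(z-z')R(x-x'),\qquad \int_{\mathbb R} R=D<\infty .$$

The correlator $R$ is even and smooth, with bounded derivatives. We assume that the odd function $f=-R'$ satisfies

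$$f(p)\ge0,\qquad f(p+q)\le f(p)+f(q)\qquad(p,q\ge0).\tag{1}$$

In particular $R$ is nonnegative and decreases on $[0,\infty)$. Condition (1) holds whenever $f(p)/p$ is nonnegative and nonincreasing. It therefore covers the correlator $R(x)=De^{-x^2/4\xi^2}/(\sqrt{4\pi}\,\xi)$ of [6], for every $\xi>0$.

### 2.2. Boundary conditions

At $z=0$ the position carries a weight $w$, which may be any probability measure independent of $V$. The end $z=L$ is of one of three kinds:

- *free*;
- *pinned* at $u_L=0$;
- *rough*, meaning that it carries an independent Gaussian energy whose derivative has a constant mean and the correlator $(c/T)R$.

The rough end is the free-energy landscape of the toy model of [6], with $\widetilde D=cD/T$. We use it only with a fixed position at $z=0$.

### 2.3. Characteristic scales

The scales identified in [6] are

$$r_*=\frac{T^5}{cD^2},\qquad \xi_{\rm th}=\frac{T^3}{cD},\qquad T_c=(\xi cD)^{1/3}.$$

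In the proofs we measure displacements in units of $\sqrt{T/c}$ and put $W=-V/T$. The interface is then a standard Brownian path $X_s$ weighted by $\exp\int W(ds,X_s)$. We keep the letters $R$ and $D$ for the covariance of $W$ and its integral, so that $D=r_*^{-1/2}$ in these reduced units. We also set

$$\Gamma(x)=\int_0^xR,\qquad \Psi(x)=\int_0^x\Gamma,\qquad\text{so that}\quad |\Gamma|\le \frac D2,\quad \Psi(x)\le \frac D2|x|.$$

A rough end now has the weight $e^{\varphi(X_L)+\vartheta X_L}$. Here $\vartheta$ is a constant, $\varphi(0)=0$, and $\varphi'$ is centered Gaussian with covariance $R$.

## 3. Observables: geometry *versus* free energy

The three theorems are stated in physical units.

### 3.1. Geometrical fluctuations and roughness

Let $\delta u=u_{z+r}-u_z$. Its distribution is $\mathcal P(\cdot)=\mathbb E\langle\mathbf 1_{(\cdot)}\rangle$, and the roughness is $B(r)=\mathbb E\langle\delta u^2\rangle$.

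**Theorem 1.** *Let the far end be free. For every $w$ and all $0\le z<z+r\le L$,*

$$\frac{Tr}{c}\le B(r)\le\frac{Tr}{c}+\Big(\frac{27}{2}\Big)^{1/3}\Big(\frac{D}{cT}\Big)^{2/3}r^{4/3}.\tag{2}$$

*With $y_*=3Dr/(2T^2)$, and for either sign,*

$$\mathcal P(\pm\delta u\ge y)\le
\begin{cases}
\exp\Big[-\dfrac{4}{27}\dfrac{cT\,y^3}{D\,r^2}\Big], & 0\le y\le y_*,\\[2ex]
\exp\Big[-\dfrac{c\,(y-y_*/3)^2}{2Tr}\Big], & y\ge y_* .
\end{cases}\tag{3}$$

The right-hand sides do not involve $\xi$, $z$, $L$ or $w$. The upper bounds thus pass to every infinite-length limit of these interfaces, and give $\zeta\le2/3$ in the bulk.

### 3.2. Free-energy fluctuations

Let $\bar F(y)$ be the free energy with $u_0=y$, minus its disorder average. The toy model of [6] replaces $\bar F$ by a Gaussian field whose increments have variance

$$C_{\rm toy}(y)=\frac cT\int_0^y\!\!\int_0^yR(a-b)\,da\,db\le\frac{cD}{T}|y|.$$

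**Theorem 2.** *For each of the three far ends, all $L$ and $y$, and $|\lambda|\le1$,*

$$\mathbb E\,e^{\lambda[\bar F(y)-\bar F(0)]/T}\le e^{\lambda^2C_{\rm toy}(y)/2T^2}.\tag{4}$$

*In particular $\mathbb E[\bar F(y)-\bar F(0)]^2\le C_{\rm toy}(y)$.*

Next, let $\mathcal Z_L$ be the partition function with $u_0=0$ and a free far end, normalized to $1$ when $V=0$. Let $\gamma=\lim_{L\to\infty}L^{-1}\mathbb E\ln\mathcal Z_L$.

**Theorem 3.** *For all $L>0$ and $0\le n\le1$,*

$$\mathbb E\,\mathcal Z_L^{\,n}\le\exp\Big[n\gamma L+\frac{n^3L}{24\,r_*}\Big].\tag{5}$$

Both inequalities are attained by the zero-width model. With a rough end, (4) is an equality at $\xi=0$, by the invariance of Brownian motion [5]. At $\xi=0$ the growth rates of the two sides of (5) coincide: this is Kardar's formula [3], proved for noninteger $n$ in [15].

### 3.3. Methods

From now on we use reduced units. Let $e^{h_s(a)}$ be the partition function of the paths going from position $a$ at 'time' $s$ to the far end, and let $v_s=\partial_ah_s$. We rely on four standard facts.

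*Regularization.* We let the disorder act only at times $\varepsilon,2\varepsilon,\dots$, through independent smooth potentials of covariance $\varepsilon R$, and send $\varepsilon\to0$ at the end. Integrals against $W$, and the integral in (7) below, then stand for sums over these times.

By Jensen's inequality, partition functions have all positive and negative moments, uniformly in $\varepsilon$, and they converge in every $L^p$. This justifies the differentiations and Gaussian integrations by parts below. By Hölder's inequality, the averaged path laws have square-integrable densities with respect to the free ones, again uniformly in $\varepsilon$. The single replacement of a Riemann sum by an integral, made in Section 4.3, therefore costs $O(\sqrt\varepsilon)$. We do not display this error.

*Markov property.* At fixed disorder, the path solves $dX_s=v_s(X_s)\,ds+d\beta_s$, where $\beta$ is a Brownian motion.

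*Total positivity* [16]. The transition density $p$ of this diffusion between two times is composed of heat kernels and of multiplications by positive functions. Hence

$$\det[p(a_i,b_j)]_{i,j\le N}\ge0\qquad\text{if } a_1>\dots>a_N,\quad b_1>\dots>b_N.\tag{6}$$

Consider $N$ independent paths started in decreasing order, and a totally antisymmetric function which is nonnegative on decreasing arguments. By (6), this function has a nonnegative thermal average at any later time.

*Statistical tilt symmetry* (STS) [17]. Shifting $W(s,\cdot)$ by an amount that depends only on $s$ leaves its law unchanged. With a free end, $\mathcal Z_L\langle e^{\theta X_L}\rangle$ therefore has the law of $\mathcal Z_Le^{\theta^2L/2}$.

## 4. Disorder-induced attraction between two interfaces

### 4.1. Integration by parts

We treat the three far ends together with the following notation.

| Far end | $\bar v_s(a)$ | $\chi_s(t)$ | $\sigma$ |
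|---|---|---|---|
| free | $0$ | $1$ | $0$ |
| rough | $\vartheta$ | $1$ | $1$ |
| pinned | $-a/(L-s)$ | $(L-t)/(L-s)$ | $0$ |

Moving the starting point by $da$ moves the path by $\chi_s(t)\,da$. Therefore

$$v_s(a)-\bar v_s(a)=\langle A(X)\rangle_a,\qquad A(X)=\int_s^L\chi_s(t)\,W'(dt,X_t)+\sigma\varphi'(X_L).$$

For two paths $X,Y$, independent at fixed disorder and started from $a,b$ at time $s$, define

$$k_s(a,b)=\Big\langle\int_s^L\chi_s(t)f(X_t-Y_t)\,dt+\sigma\,\Gamma(X_L-Y_L)\Big\rangle_{a,b}.\tag{7}$$

This kernel is antisymmetric. By (6), it is nonnegative for $a>b$.

The next identity is that of [14], in the form we need. In it, $\Phi$ is a product of powers of factors $e^{h_s(a)}$ and $\int e^{h_s}dw_i$, with coefficients and weights $w_i$ that may depend on the disorder up to time $s$.

**Lemma 1.** *Suppose that $\delta\ln\Phi/\delta h_s=\nu$ has total mass zero. Then*

$$\mathbb E\big[\Phi\,(v_s(a)-\bar v_s(a))\big]=\mathbb E\Big[\Phi\int\nu(dx)\,k_s(x,a)\Big].\tag{8}$$

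*Proof.* Condition on the disorder up to time $s$. For a fixed path $X$, the variable $A(X)$ is centered Gaussian. Its covariance with the exponent $\int_s^LW(dt,X'_t)+\sigma\varphi(X'_L)$ of another path $X'$ is

$$\int_s^L\chi_s(t)f(X'_t-X_t)\,dt+\sigma\Gamma(X'_L-X_L)+\sigma\Gamma(X_L).$$

Integrate by parts in $A(X)$. The derivative acts either on $\Phi$ or on the normalized Boltzmann weight of $X$. In both cases it has total mass zero, so the last term, which does not depend on $X'$, drops out.

The derivative of $\Phi$ gives the right-hand side of (8). The derivative of the Boltzmann weight gives the value at $X'=X$, which is zero, minus the average over an independent copy $X'$ started from $a$, which is $k_s(a,a)=0$. ∎

### 4.2. A three-replica inequality

Fix a time $s_0$ and two positive weights $w_1,w_2$ that depend only on the disorder up to $s_0$. No ordering between them is assumed. Let $X$ and $Y$ be the corresponding paths on $[s_0,L]$, independent at fixed disorder, with laws $\rho^1_s$ and $\rho^2_s$ at time $s$. Put

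$$g_s=X_s-Y_s,\qquad \Delta=\ln\int e^{h_{s_0}}dw_1-\ln\int e^{h_{s_0}}dw_2 .$$

Let $\mathcal A$ be the event $g_{s_0}>0$. For $s>s_0$, let $q(a,b)$ be the joint density of $(X_s,Y_s)$ restricted to $\mathcal A$. Finally, define

$$m=(1-\lambda)\rho^1_s+(1+\lambda)\rho^2_s,\qquad \mathcal C(a,b,x)=k_s(a,b)+k_s(b,x)+k_s(x,a).$$

**Lemma 2.** *For $|\lambda|\le1$ and every realization of the disorder,*

$$I_s:=\iiint q(a,b)\,m(x)\,R(a-b)\,\mathcal C(a,b,x)\,da\,db\,dx\ge0.\tag{9}$$

*Proof.* The function $f(a-b)+f(b-x)+f(x-a)$ is totally antisymmetric, and by (1) it is nonnegative for $a>b>x$. The same holds with $\Gamma$ in place of $f$, since $\Gamma$ is odd and is concave on $[0,\infty)$. By (6) with $N=3$, the function $\mathcal C$ inherits both properties.

Now order the integration variables as $a_1>a_2>a_3$, and write

$$E_{ij}=q(a_i,a_j)-q(a_j,a_i),\qquad R_{ij}=R(a_i-a_j),\qquad m_i=m(a_i).$$

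Then $I_s$ is the integral over this ordered region of $\mathcal C(a_1,a_2,a_3)$ times

$$E_{12}m_3R_{12}+E_{23}m_1R_{23}-E_{13}m_2R_{13}=E_{12}m_3(R_{12}-R_{13})+E_{23}m_1(R_{23}-R_{13})+R_{13}S,$$

where $S=E_{12}m_3+E_{23}m_1-E_{13}m_2$. We have $E_{12},E_{23}\ge0$ by (6) with $N=2$. Moreover $m\ge0$, and $R_{12},R_{23}\ge R_{13}\ge0$. It remains to show that $S\ge0$.

Let $p$ be the transition density from $s_0$ to $s$, and put $\mu=(1-\lambda)\rho^1_{s_0}+(1+\lambda)\rho^2_{s_0}$. Expanding a determinant along its last row gives

$$S=\iiint_{x_1>x_2}\rho^1_{s_0}(dx_1)\,\rho^2_{s_0}(dx_2)\,\mu(dx_3)\,\det[p(x_i,a_j)].$$

Sort the three starting points, relabelling them so that $x_1>x_2>x_3$. Denote by $\alpha_i,\eta_i,\mu_i$ the densities at $x_i$ of $\rho^1_{s_0},\rho^2_{s_0},\mu$ with respect to $\rho^1_{s_0}+\rho^2_{s_0}$. The determinant is now nonnegative, and its coefficient is

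$$\alpha_1\eta_2\mu_3+\alpha_2\eta_3\mu_1-\alpha_1\eta_3\mu_2=(1-\lambda)\,\alpha_1\eta_2\alpha_3+(1+\lambda)\,\eta_1\alpha_2\eta_3\ge0 .$$

Hence $S\ge0$. ∎

### 4.3. A bound independent of the length

**Proposition.** *For $|\lambda|\le1$,*

$$\mathbb E\big[e^{\lambda\Delta}\langle\mathbf 1_{\mathcal A}\,k_{s_0}(X_{s_0},Y_{s_0})\rangle\big]\le\mathbb E\big[e^{\lambda\Delta}\langle\mathbf 1_{\mathcal A}\,\Gamma(g_{s_0})\rangle\big].\tag{10}$$

*Consequently,*

$$\big|\mathbb E\big[e^{\lambda\Delta}\langle k_{s_0}(X_{s_0},Y_{s_0})\rangle\big]\big|\le\frac D2\,\mathbb E\,e^{\lambda\Delta}.\tag{11}$$

*Proof.* Since $\Gamma'=R$ and $\Gamma''=-f$, Itô's formula at fixed disorder gives

$$\Big\langle\mathbf 1_{\mathcal A}\Big[\int_{s_0}^Lf(g_s)\,ds+\Gamma(g_L)\Big]\Big\rangle=\langle\mathbf 1_{\mathcal A}\Gamma(g_{s_0})\rangle+\int_{s_0}^LJ_s\,ds,$$

where

$$J_s=\iint q(a,b)\,R(a-b)\,[v_s(a)-v_s(b)]\,da\,db .$$

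By (6), $\langle\mathbf 1_{\mathcal A}f(g_s)\rangle$ and $\langle\mathbf 1_{\mathcal A}\Gamma(g_L)\rangle$ are nonnegative. As $\chi,\sigma\le1$, the left-hand side is at least $\langle\mathbf 1_{\mathcal A}k_{s_0}\rangle$. It thus suffices to prove that $\mathbb E[e^{\lambda\Delta}J_s]\le0$.

Take $\Phi=e^{\lambda\Delta}q(a,b)$. Up to a factor determined by the disorder up to time $s$,

$$\Phi=e^{h_s(a)+h_s(b)}\Big(\int e^{h_s}dw_{1,s}\Big)^{\lambda-1}\Big(\int e^{h_s}dw_{2,s}\Big)^{-\lambda-1},$$

where $w_{i,s}$ is the weight $w_i$ propagated to time $s$. Hence $\nu=\delta_a+\delta_b-m$, and $m$ has total mass $2$. Apply (8) at $a$ and at $b$, and subtract. The resulting kernel is

$$\int\nu(dx)\,[k_s(x,a)-k_s(x,b)]=-\int m(x)\,\mathcal C(a,b,x)\,dx .$$

It follows that

$$\mathbb E[e^{\lambda\Delta}J_s]=-\mathbb E[e^{\lambda\Delta}I_s]+\mathbb E\big[e^{\lambda\Delta}\langle\mathbf 1_{\mathcal A}R(g_s)\,(\bar v_s(X_s)-\bar v_s(Y_s))\rangle\big].\tag{12}$$

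The first term is nonpositive by Lemma 2. The second vanishes unless the end is pinned. In that case it involves $-\langle\mathbf 1_{\mathcal A}\,g_sR(g_s)\rangle/(L-s)$, which is nonpositive by (6). This proves (10).

Outside $\mathcal A$ we have $k_{s_0}\le0$, so (10) gives the upper bound in (11). Exchanging $w_1$ and $w_2$, and changing $\lambda$ to $-\lambda$, gives the lower bound. ∎

Equation (12) is the attraction announced above. Weighted by their interaction $R$, two interfaces drift on average towards each other.

## 5. Static fluctuations at finite temperature

### 5.1. Roughness of a segment: proof of Theorem 1

We tilt the segment progressively, by setting

$$\Delta_s=\ln\big\langle e^{\theta(X_s-X_z)-\theta^2(s-z)/2}\big\rangle,\qquad z\le s\le z+r .$$

For each $s$, the tilted and untilted interfaces differ only before time $s$. They are thus of the type considered in Section 4.2, with $s_0=s$ and $\Delta=\Delta_s$. Their weights at time $s$ are not ordered, which is why Lemma 2 was needed for arbitrary weights.

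By Itô's formula, $d\Delta_s/ds=\theta\int v_s\,d\rho^1_s$. Apply Lemma 1 to $\Phi=e^{\lambda\Delta_s}\rho^1_s(a)$, for which $\nu=\delta_a-(1-\lambda)\rho^1_s-\lambda\rho^2_s$, and integrate over $a$. The first two terms of $\nu$ contribute nothing, by antisymmetry. We obtain

$$\frac{d}{ds}\,\mathbb E\,e^{\lambda\Delta_s}=\lambda^2\theta\;\mathbb E\big[e^{\lambda\Delta_s}\langle k_s(X_s,Y_s)\rangle\big]\le\frac{\lambda^2|\theta|D}{2}\,\mathbb E\,e^{\lambda\Delta_s},$$

where the last step is (11). Write $\delta X=X_{z+r}-X_z$ and $\Delta(\theta)=\ln\langle e^{\theta\,\delta X}\rangle-\theta^2r/2$. Integration over $s$ gives

$$\mathbb E\,e^{\lambda\Delta(\theta)}\le e^{\lambda^2D|\theta|r/2}\qquad(|\lambda|\le1).\tag{13}$$

Expanding at $\lambda=0$ yields

$$\mathbb E\,\Delta(\theta)=0,\qquad \mathbb E\,\Delta(\theta)^2\le D|\theta|r.\tag{14}$$

We pass from (14) to the roughness by convexity, as in [4,18]. Differentiating $\mathbb E\,\Delta(\theta)=0$ twice at $\theta=0$ shows that the mean thermal variance of $\delta X$ is $r$. Thus $B(r)=r+\mathbb E\langle\delta X\rangle^2$.

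For $\theta>0$, Jensen's inequality gives $\pm\langle\delta X\rangle\le\theta r/2+\Delta(\pm\theta)/\theta$. Bounding the positive and negative parts of $\langle\delta X\rangle$ separately, we find

$$\mathbb E\langle\delta X\rangle^2\le2\Big(\frac{\theta^2r^2}{4}+\frac{Dr}{\theta}\Big).$$

The choice $\theta=(2D/r)^{1/3}$ gives $(27/2)^{1/3}(Dr^2)^{2/3}$, which is (2) in reduced units.

For the tail, take $\theta\ge0$ and $0\le\lambda\le1$. The thermal probability of $\delta X\ge y$ is at most $1$ and at most $e^{-\theta y}\langle e^{\theta\,\delta X}\rangle$. It is therefore at most the $\lambda$-th power of the latter. By (13),

$$\mathcal P(\delta X\ge y)\le\exp\Big[\lambda\theta\Big(-y+\frac{\theta r}{2}+\frac{\lambda Dr}{2}\Big)\Big].$$

If $y\le3Dr/2$, take $\theta=2y/(3r)$ and $\lambda=2y/(3Dr)$. Otherwise take $\theta=y/r-D/2$ and $\lambda=1$. These give the two lines of (3). Negative $\theta$ handles $-\delta X$. ∎

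The constant $4/27$ can be compared with the zero-width model. There, the displacement over the first segment of a semi-infinite polymer is described by the stationary KPZ scaling function of $\hat y=y/(2Dr^2)^{1/3}$. Its tail was found numerically to be $e^{-0.295|\hat y|^3}$ [19], while (3) gives $e^{-(8/27)|\hat y|^3}$, with $8/27=0.296\ldots$ This suggests that the constant is optimal, though we do not prove it.

### 5.2. The DP toy model as an upper bound: proof of Theorem 2

Let $\bar h(y)=h_0(y)-\int_0^y\bar v_0$. By (8) with $\Phi=1$, its mean is constant, so its increments are those of $-\bar F/T$.

For $y>0$, take $s_0=0$, $w_1=\delta_y$, $w_2=\delta_0$ and $\Phi=e^{\lambda[\bar h(y)-\bar h(0)]}$. This $\Phi$ equals $e^{\lambda\Delta}$ up to a deterministic factor, and $\nu=\lambda(\delta_y-\delta_0)$. Equations (8) and (10) give

$$\partial_y\,\mathbb E\,\Phi=\lambda^2\,\mathbb E[\Phi\,k_0(y,0)]\le\lambda^2\,\Gamma(y)\,\mathbb E\,\Phi .$$

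Hence $\mathbb E\,\Phi\le e^{\lambda^2\Psi(y)}$. This is (4), since $C_{\rm toy}=2\Psi$ in reduced units. The case $y<0$ follows by reflection. ∎

### 5.3. Replica moments: proof of Theorem 3

The argument adapts a change of measure used for exactly stationary models by Emrah, Janjigian and Seppäläinen [20], to prove an identity of Rains. Here Theorem 2 replaces stationarity. Fix $0<n\le1$ and put $\kappa=nD/2$.

*Reduction to a growth rate.* The ratio $\mathcal Z_{L+L'}/\mathcal Z_L$ is an average of variables distributed as $\mathcal Z_{L'}$ and independent of the disorder on $[0,L]$. By concavity, $\mathbb E\ln\mathcal Z_L$ and $\ln\mathbb E\mathcal Z_L^n$ are superadditive. So $\gamma$ exists, $\mathbb E\ln\mathcal Z_L\le\gamma L$, and it suffices to prove

$$\lim_{L\to\infty}\frac1L\ln\mathbb E\,\mathcal Z_L^n\le n\gamma+\frac{n^3D^2}{24}.\tag{15}$$

*A product inequality.* For a Lipschitz profile $P$, define

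$$H[P]=\ln\Big(\mathcal Z_L\big\langle e^{\varphi(X_L)+P(X_L)}\big\rangle\Big),$$

where the thermal average is that of $\mathcal Z_L$.

Apply (4) to a rough end of slope $\vartheta=-\kappa$, and extract the factor $e^{n\varphi(y)}$ from $e^{n[\bar h(y)-\bar h(0)]}$. Its mean is $e^{n^2\Psi(y)}$, which cancels the right-hand side of (4). By the Cameron–Martin formula, it shifts $\varphi(a)$ by $n[\Psi(a)+\Psi(y)-\Psi(a-y)]$. Therefore

$$\mathbb E\Big[e^{n\,\tau_yH[P_y^-]}\,e^{-nH[P_y^+]}\Big]\le1,$$

where $\tau_y$ translates $(W,\varphi')$ by $y$, and

$$P_y^+(a)=-\kappa a+n[\Psi(a)+\Psi(y)-\Psi(a-y)],\qquad P_y^-(a)=P_y^+(y+a)-P_y^+(y).$$

Let $y\to\infty$ at fixed $L$. The profiles $P_y^\pm$ are uniformly Lipschitz and converge pointwise to $\pm n\Psi$. The Gaussian field $(W,\varphi')$ is mixing under translations, since $R$ tends to zero. The two factors thus become independent, and Fatou's lemma gives

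$$\mathbb E\,e^{nH[-n\Psi]}\cdot\mathbb E\,e^{-nH[n\Psi]}\le1.\tag{16}$$

*The first factor.* Let $\mathbb E_n$ be the disorder average weighted by $\mathcal Z_L^n$ and normalized. Under it, $\varphi$ is still centered and independent of $W$. Two applications of Jensen's inequality give

$$\ln\mathbb E\,e^{nH[-n\Psi]}\ge\ln\mathbb E\,\mathcal Z_L^n-n\kappa\,\mathbb E_n\langle|X_L|\rangle .$$

Moreover $e^{n\theta\langle|X_L|\rangle}\le\langle e^{\theta X_L}\rangle^n+\langle e^{-\theta X_L}\rangle^n$. By the STS, the right-hand side has $\mathbb E_n$-mean $2e^{n\theta^2L/2}$. Taking $\theta=L^{-1/2}$ shows that $\mathbb E_n\langle|X_L|\rangle=O(\sqrt L)$.

*The second factor.* Shift $\varphi'$ by $-R*\ell$, where

$$\ell(a)=\operatorname{sgn}(a)\Big(\frac n2-\frac{|a|}{DL}\Big)_+ .$$

The relative entropy of this shift is

$$\frac12\int\ell\,(R*\ell)\le\frac D2\int\ell^2=\frac{n^3D^2L}{24}.$$

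The shift changes $n\Psi$ into the even profile $P$ with $P(0)=0$ and $P'=R*(\tfrac n2\operatorname{sgn}-\ell)$. Hence $0\le P''\le1/L$ and $|P'|\le\kappa$. The Gibbs variational inequality gives

$$\ln\mathbb E\,e^{-nH[n\Psi]}\ge-n\,\mathbb E\,H[P]-\frac{n^3D^2L}{24}.$$

To bound $\mathbb E\,H[P]$, fix $\delta>0$. The variable $M=\sup_a[\varphi(a)-\delta|a|]$ has a finite mean, by Gaussian comparison with a Brownian motion of variance $D|a|$. The bounds on $P$ imply

$$P(a)+\delta|a|\le\max_{|\theta|\le\kappa+\delta}\Big(\theta a-\frac{\theta^2L}{2}\Big)+\delta(\kappa+\delta)L .$$

Restrict $\theta$ to a grid $\{\theta_j\}$ of mesh at most $L^{-1/2}$, containing the two endpoints and having $N=O(\sqrt L)$ points. This lowers the maximum by at most $1/2$. With $\Delta(\theta)$ as in Section 5.1, for $z=0$ and $r=L$, we get

$$H[P]\le\ln\mathcal Z_L+\max_j\Delta(\theta_j)+\ln N+M+\tfrac12+\delta(\kappa+\delta)L .$$

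By (14), $\mathbb E\max_j\Delta(\theta_j)\le[ND(\kappa+\delta)L]^{1/2}=O(L^{3/4})$. Thus $\mathbb E\,H[P]\le[\gamma+\delta(\kappa+\delta)]L+o(L)$.

Insert the two estimates into (16), divide by $L$, and let $L\to\infty$ and then $\delta\to0$. This proves (15). ∎

Optimizing Markov's inequality over $n$ in (5) gives, in physical units,

$$\operatorname{Prob}\big(\ln\mathcal Z_L\ge\gamma L+x\big)\le\exp\Big[-\frac{4\sqrt2}{3}\,x^{3/2}\Big(\frac{r_*}{L}\Big)^{1/2}\Big],\qquad 0\le x\le\frac{L}{8r_*}.$$

The constant is that of the Tracy–Widom upper tail of the zero-width model. Here it holds as a bound at every width and every length.

### 5.4. Larkin length and effective width

In physical units, (2) reads

$$1\le\frac{B(r)}{Tr/c}\le1+\Big(\frac{27\,r}{2\,r_*}\Big)^{1/3}.$$

Define the Larkin length $L_c$ as the first length at which the roughness reaches twice its thermal value, and let $\xi_{\rm eff}^2=B(L_c)$. Then, whatever the microscopic width,

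$$L_c\ge\frac{2}{27}\,r_*,\qquad \xi_{\rm eff}^2\ge\frac4{27}\,\xi_{\rm th}^2 .$$

The scales that [6] obtained by neglecting $\xi$ are therefore rigorous lower bounds, up to these constants. Likewise, Theorem 2 shows that the effective disorder amplitude satisfies $\widetilde D\le cD/T$ at all temperatures.

For $T\ll T_c$ our inequalities remain true, but they are not expected to be tight, since [6,9] predict that $T$ is then replaced by $T_c$. We do not prove this saturation, nor a lower bound of order $r^{4/3}$ on the roughness.

## 6. Conclusion

We have shown that the high-temperature roughness law, previously obtained at finite width from scaling arguments and the GVM, is a rigorous upper bound for every segment of a long interface. The bound has explicit constants and extends to the tail of the displacement. The free-energy increments and the replica moments are bounded by the toy model and by Kardar's formula, and the zero-width model attains both bounds.

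The proofs use only the sign of the three-replica term $I_s$ in (12). A quantitative lower bound on this term would improve the estimates, and is a natural route to the low-temperature saturation.
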